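\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Jb}{\overline{J}}

\begin{document}
\title[Perverse filtrations and Hilbert schemes]{Perverse filtrations and Hilbert schemes of planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

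\begin{abstract}
We determine exactly when the perverse filtration of a relative Hilbert scheme of points on curves is multiplicative. Consider a family of locally planar curves, possibly reducible or nonreduced, whose relative Hilbert scheme of $n$ points is nonsingular. We show that multiplicativity holds if and only if the non-integral curves occur in codimension at least $n$.

There are three applications: (a) Macdonald's presentation of the cohomology ring of a symmetric product extends to all integral locally planar curves, after passing to the associated graded ring; (b) for a unibranch singularity, the graded rings of the punctual Hilbert schemes are truncations of that of the compactified Jacobian; (c) for plane curves of degree $d$ and $n\leq d+1$, multiplicativity holds precisely when $n\leq d-1$.

The proofs use the theorem of Maulik--Shen--Yin on compactified Jacobians, the support theorem for Hilbert schemes, and the relative Hard Lefschetz theorem.
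\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}
All varieties are complex, and cohomology has rational coefficients. A projective morphism $X\to B$ of nonsingular varieties defines a perverse filtration $P_\bullet$ on the cohomology of $X$ and of each fiber. The filtration is \emph{multiplicative} if $P_k\cup P_l\subset P_{k+l}$. This property often fails.

Maulik, Shen, and Yin \cite{MSY} used Fourier transforms to prove multiplicativity for a class of abelian fibrations that contains compactified Jacobians of integral locally planar curves. Their result has since been extended to compactified Prym varieties and to the $\mathrm{SL}_n$ case \cite{La, Wen, Yu}; see \cite{MSY2} for a survey. In each of these cases the general fiber is an abelian variety.

This paper treats the relative Hilbert schemes
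\[
\pi_n: C^{[n]}\to B
\]
of a family of curves $C\to B$. The general fiber is now a symmetric product of a curve, which is of general type when $n$ is less than the genus. The additive structure of $R\pi_{n*}\BQ$ was found by Maulik--Yun \cite{MY} and Migliorini--Shende \cite{MS} for integral curves, and by Migliorini--Shende--Viviani \cite{MSV} for reduced curves. We study its product.

\subsection{The criterion}
By a \emph{family of planar curves} we mean a flat projective morphism $C\to B$ to a nonsingular irreducible quasi-projective variety, whose fibers are connected curves that are locally divisors in a nonsingular surface. The fibers may be reducible or nonreduced. Let $B^{\mathrm{ni}}\subset B$ be the closed subset of non-integral fibers. The empty set has infinite codimension.

\begin{thm}\label{main}
Let $C\to B$ be a family of planar curves, let $n\geq1$, and assume that $C^{[n]}$ is nonsingular. The following are equivalent.
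\begin{enumerate}
\item[(i)] (Sheaves) The complex $R\pi_{n*}\BQ$ is multiplicative in the sense of Definition~\ref{def}.
\item[(ii)] (Fibers) For every $b\in B$, the perverse filtration on $H^*(C_b^{[n]})$ is multiplicative.
\item[(iii)] (Codimension) We have $\codim_B B^{\mathrm{ni}}\geq n$.
\end{enumerate}
When they hold, the perverse filtration on $H^*(C^{[n]})$ is multiplicative.
\end{thm}

We do not require a section of $C\to B$, nor the nonsingularity of any compactified Jacobian over $B$.

\subsection{Applications}

\subsubsection{Macdonald's relations}
Macdonald \cite{Mac} described the cohomology of the symmetric products of a nonsingular curve by generators and relations. The formula of \cite{MY,MS} extends the additive part of his theorem to singular curves. We extend the presentation itself.

Let $C_0$ be an integral projective locally planar curve of arithmetic genus $g$, with compactified Jacobian $\Jb_{C_0}$. The perverse filtration on $H^*(\Jb_{C_0})$ is intrinsic by \cite{MY} and multiplicative by \cite{MSY}. So we have a ring
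\[
A=\bigoplus_{k=0}^{2g}A_k,\qquad A_k:=\Gr^P_kH^*(\Jb_{C_0}),
\]
graded by perversity and by cohomological degree. Let $\theta\in A_2$ be the class of the theta divisor, and put
\[
V_k:=\ker\left(\theta^{g-k+1}:A_k\to A_{2g-k+2}\right),\qquad 0\leq k\leq g.
\]
A nonsingular point $s\in C_0$ defines the Abel--Jacobi map
\[
\AJ:C_0^{[n]}\to\Jb_{C_0},\qquad Z\mapsto I_Z(ns),
\]
and the class $\xi\in H^2(C_0^{[n]})$ of the divisor $\{Z\ni s\}$. We assign perversity $2$ to $\xi$. For $0\leq c\leq m$ set
\[
F_{m,c}:=\sum_{i=0}^c(-1)^i\binom{m-i}{c-i}\frac{\theta^i}{i!}\,\xi^{c-i}.
\]

\begin{thm}\label{macdonald}
The perverse filtration on $H^*(C_0^{[n]})$ is the same for all families containing $C_0$ with nonsingular $C^{[n]}$. The map $\AJ^*$ and the class $\xi$ induce an isomorphism of bigraded rings
\[
A[\xi]/I_n\xrightarrow{~\simeq~}\Gr^PH^*(C_0^{[n]}),\qquad
I_n:=\bigoplus_{k+2c+q>n}V_k\cdot F_{g-k,c}\cdot\xi^q,
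\]
where $0\leq k\leq g$, $0\leq c\leq g-k$, and $q\geq0$.
\end{thm}

Thus the relations have the same form for all curves of genus $g$. The singularities enter only through the pair $(A,\theta)$.

\subsubsection{Punctual Hilbert schemes}
Every unibranch plane curve singularity occurs as the only singular point $x$ of a rational curve $C_0$. Let $C_x^{[n]}\subset C_0^{[n]}$ be the locus of subschemes supported at $x$.

\begin{cor}\label{punctual}
In this situation $\AJ^*:H^*(\Jb_{C_0})\to H^*(C_x^{[n]})$ is surjective. For the image of the perverse filtration, it induces an isomorphism of bigraded rings
\[
A/A_{>n}\xrightarrow{~\simeq~}\Gr\, H^*(C_x^{[n]}).
\]
\end{cor}

For the singularities $x^p=y^q$, the cohomology ring of $\Jb_{C_0}$ and its perverse filtration were studied by Oblomkov--Yun \cite{OY}.

\subsubsection{Stable pairs on $\BP^2$}
Let $C\to|\CO_{\BP^2}(d)|$ be the universal plane curve of degree $d\geq2$. Its relative Hilbert schemes are the moduli spaces of stable pairs on $\BP^2$ \cite[Appendix B]{PT}. For $n\leq d+1$, every subscheme of length $n$ imposes independent conditions on curves of degree $d$. Hence $C^{[n]}$ is a projective bundle over $(\BP^2)^{[n]}$ and is nonsingular. Sums of two curves of degrees $a$ and $d-a$ occur in codimension $a(d-a)$, so the non-integral locus has codimension $d-1$. Theorem \ref{main} gives the following.

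\begin{cor}
Let $1\leq n\leq d+1$. Over the complete linear system $|\CO_{\BP^2}(d)|$, the complex $R\pi_{n*}\BQ$ is multiplicative if and only if $n\leq d-1$.
\end{cor}

\subsection{Earlier work and scope}
Our results are narrower than those of \cite{MSY}. Their multiplicativity theorem is an input here, and we obtain no statement for Chow motives.

The additive content of Theorem \ref{macdonald} and Corollary \ref{punctual} goes back to \cite{MY,MS} and to Rennemo \cite{Re}. What we add is the ring structure, together with the sharp criterion of Theorem \ref{main}. The use of full support to read off a perverse graded ring from nonsingular fibers appears in \cite{BMSY}. The degree count in Lemma \ref{extension} is modeled on the Goresky--MacPherson inequality; see \cite[Section 7.3]{Ngo}. Zhang \cite{Zh} proved multiplicativity for a different family of maps, defined on Hilbert schemes of certain fibered surfaces.

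\subsection{Outline of paper}
Section \ref{S1} gives three ways to transfer multiplicativity from one complex to another. Section \ref{S2} treats families of integral curves. Section \ref{S3} completes the proof of Theorem \ref{main}. Section \ref{S4} proves Theorem \ref{macdonald} and Corollary \ref{punctual}.

\section{Multiplicative complexes}\label{S1}

\subsection{Overview}
After fixing notation, we show that multiplicativity passes to suitable quotients and pullbacks, and that it extends across subsets of large codimension. Curves play no role in this section.

\subsection{Terminology and notation}
Let $B$ be a nonsingular irreducible variety. For $F\in D^b_c(B)$ we write
\[
P_kF:={}^{\mathfrak p}\tau_{\leq k+\dim B}F,\qquad Q_kF:={}^{\mathfrak p}\tau_{\geq k+\dim B}F,
\]
and
\[
F_k:={}^{\mathfrak p}\CH^{k+\dim B}(F)[-\dim B].
\]
On a dense open subset, $F_k$ is a local system in degree $0$. The support and cosupport conditions for perverse sheaves give two facts.
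\begin{enumerate}
\item[(P1)] The sheaf $\CH^m(F_k)$ vanishes for $m<0$, and its support has codimension at least $m$.
\item[(P2)] A local section of $\CH^0(F_k)$ that vanishes outside a proper closed subvariety of $B$ is zero.
\end{enumerate}
The symbols $D^{\leq m}$ and $D^{\geq m}$ refer to the ordinary $t$-structure.

We call $F$ \emph{semisimple} if it is a direct sum of shifted simple perverse sheaves. It has \emph{full support} if moreover each of these has support $B$. For semisimple $F$ there is an isomorphism $F\simeq\bigoplus_kF_k[-k]$ inducing the identity on perverse cohomology.

Let $f:X\to B$ be projective with $X$ nonsingular. Then $K=Rf_*\BQ$ is semisimple \cite{BBD}. The perverse filtrations on $H^*(X)$ and $H^*(X_b)$ are given by the hypercohomology and the stalks of $P_kK$. In particular,
\begin{equation}\label{graded}
\Gr^P_kH^m(X_b)=\CH^{m-k}(K_k)_b.
\end{equation}

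\begin{defn}\label{def}
A complex $F$ equipped with a product $F\otimes F\to F$ is \emph{multiplicative} if the composition
\[
P_kF\otimes P_lF\to F\otimes F\to F\to Q_{k+l+1}F
\]
vanishes for all $k,l$.
\end{defn}

We always equip $Rf_*\BQ$ with the cup-product. If it is multiplicative, then so are the filtrations on $H^*(X)$ and on all $H^*(X_b)$.

\subsection{Quotients and pullbacks}

\begin{lem}\label{quotient}
Let $\Psi:F\to G$ be a morphism of semisimple complexes that is compatible with products. Assume that $G$ has full support and that $\Psi$ is surjective on the cohomology of a general stalk. Then $\Psi$ has a section. If $F$ is multiplicative, then so is $G$.
\end{lem}

\begin{proof}
The cokernel of $\Psi$ on each perverse cohomology sheaf vanishes generically. It is a quotient of a semisimple perverse sheaf with full support, so it is zero. By semisimplicity we can choose sections $s_k:G_k\to F_k$. Put
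\[
s:=\bigoplus_k s_k[-k]:G\to F.
\]
The morphism $\Psi\circ s$ is the identity on perverse cohomology, so it is invertible. After replacing $s$ by $s\circ(\Psi\circ s)^{-1}$ we have $\Psi\circ s=\mathrm{id}$.

The product of $G$ is therefore the composition
\[
G\otimes G\xrightarrow{s\otimes s}F\otimes F\to F\xrightarrow{\Psi}G.
\]
Truncation is functorial, so $s$ and $\Psi$ respect $P_\bullet$. The last assertion follows.
\end{proof}

\begin{lem}\label{pullback}
Let $\varphi:B\to B'$ be a morphism of nonsingular irreducible varieties, and let $F$ be a semisimple complex on $B'$. Assume that $\varphi^*F$ is semisimple with full support, and that $\varphi(B)$ meets an open set on which all $F_k$ are local systems in degree $0$. Then
\[
\varphi^*P_kF=P_k\varphi^*F,\qquad \varphi^*Q_kF=Q_k\varphi^*F.
\]
In particular, if $F$ is multiplicative then so is $\varphi^*F$.
\end{lem}

\begin{proof}
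The complex $\varphi^*F_k[-k]$ is a direct summand of $\varphi^*F$. By the Krull--Schmidt property it is a sum of shifted simple perverse sheaves with support $B$. The shifts can be read off at a general point of $B$, where $\varphi^*F_k$ is a local system in degree $0$. So $\varphi^*F_k[\dim B]$ is perverse for every $k$, which proves the lemma.
\end{proof}

\subsection{Extension across a closed subset}

\begin{lem}\label{extension}
Let $f:X\to B$ be a surjective projective morphism of nonsingular irreducible varieties, all of whose fibers have dimension $n$. Let $Z\subset B$ be closed of codimension at least $n$. If $K=Rf_*\BQ$ is multiplicative over $B\setminus Z$, then it is multiplicative over $B$.
\end{lem}

\begin{proof}
We have $K_j=0$ unless $0\leq j\leq2n$, by \cite[4.2.4]{BBD}. The fibers have no cohomology above degree $2n$, so $K_j\in D^{\leq2n-j}$. The relative Hard Lefschetz theorem gives $K_j\simeq K_{2n-j}$. Hence
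\begin{equation}\label{bound}
K_j\in D^{\leq\min(j,\,2n-j)}.
\end{equation}
In particular $K_j[-j]\in D^{\leq2j}$, and therefore
\begin{equation}\label{source}
P_kK\otimes P_lK\in D^{\leq2(k+l)}.
\end{equation}

Let $i:Z\hookrightarrow B$ be the inclusion. Poincar\'e--Verdier duality gives
\[
i^!K_j\simeq\mathbb D_Z(i^*K_{2n-j})[-2\dim B].
\]
The functor $\mathbb D_Z$ sends $D^{\leq a}$ to $D^{\geq-a-2\dim Z}$. By \eqref{bound} we may take $a=2n-j$. Since $\codim Z\geq n$, we find $i^!K_j\in D^{\geq j}$. Thus $i^!K_j[-j]\in D^{\geq2j}$, and
\begin{equation}\label{target}
i_*i^!Q_{k+l+1}K\in D^{\geq2(k+l)+2}.
\end{equation}

The morphism $P_kK\otimes P_lK\to Q_{k+l+1}K$ vanishes on $B\setminus Z$. It therefore factors through $i_*i^!Q_{k+l+1}K$. By \eqref{source} and \eqref{target} it is zero.
\end{proof}

\section{Integral curves}\label{S2}

\subsection{Overview}
In this section we prove multiplicativity when all curves are integral. We first work over a versal base, where the compactified Jacobian is nonsingular, and then pull back.

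\subsection{Two known theorems}
Let $C\to B$ be a family of integral planar curves. We write $\rho_d:\Jb^d\to B$ for the compactified Jacobian of degree $d$, which is projective over $B$ \cite{AK}.

\begin{thm}[{\cite[Theorem 1]{MS}; see also \cite{MY}}]\label{support}
If $C^{[n]}$ is nonsingular, then $R\pi_{n*}\BQ$ has full support.
\end{thm}

\begin{thm}[{\cite[Section 4.4, Corollary 4.6]{MSY}}]\label{jac}
Assume that $C$ and all $\Jb^d$ are nonsingular, and that $C\to B$ has a multisection that is finite and flat over $B$. Then $R\rho_{d*}\BQ$ is multiplicative for every $d$.
\end{thm}

\subsection{A versal family}\label{versal}
Consider the open subscheme of the Hilbert scheme of $\BP^r$ that parameterizes integral locally planar curves $C_0$ with $H^1(C_0,\CO(1))=0$. Let $H$ be a connected component, let $\CC\to H$ be the universal curve, and let $g$ be its arithmetic genus.

The Euler sequence gives $H^1(C_0,T_{\BP^r}|_{C_0})=0$. So $H$ is smooth over the moduli stack of curves. It follows that $H$ is nonsingular and that $\CC\to H$ is versal at each point. By \cite{FGS}, every $\Jb^d$ over $H$ is nonsingular.

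The Abel--Jacobi map
\[
\AJ:\CC^{[n]}\to\Jb^{-n},\qquad Z\mapsto I_Z,
\]
is smooth with projective spaces as fibers when $n\geq2g-1$ \cite{AK}. Hence $\CC^{[n]}$ is nonsingular for large $n$. Adding a nonsingular point disjoint from $Z$ identifies $\CC^{[n+1]}$ locally with $\CC^{[n]}\times\BC$. So $\CC^{[n]}$ is nonsingular for all $n$, including $n=1$.

We fix $n$ and consider the following complexes on $H$:
\[
\CA:=R\rho_{-n*}\BQ,\qquad\CK:=R\pi_{n*}\BQ.
\]
Both have full support. For $\CK$ this is Theorem \ref{support}. Tensoring with $\CO(-1)$ identifies $\Jb^{-n}$ with $\Jb^{-N}$ for arbitrarily large $N$, so $\CA$ is a direct summand of $R\pi_{N*}\BQ$ for such $N$.

\begin{lem}\label{Amult}
The complex $\CA$ is multiplicative.
\end{lem}

\begin{proof}
We need to remove the multisection hypothesis from Theorem \ref{jac}. For $m\gg0$, let
\[
T\subset H\times|\CO_{\BP^r}(m)|
\]
be the locus where the hypersurface contains the curve. It is a projective subbundle over $H$ of codimension $e=\chi(C_0,\CO(m))$. Let $H_1$ be its complement, and let $q$ be the projection from the product to $H$.

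Over $H_1$ the hypersurface cuts out a finite flat multisection. So $q^*\CA|_{H_1}$ is multiplicative by Theorem \ref{jac}. As $q$ is smooth, $q^*$ commutes with $P_k$ and $Q_k$.

It remains to show that for fixed $F,G\in D^b_c(H)$ and large $m$, the composition
\[
\Hom_H(F,G)\to\Hom(q^*F,q^*G)\to\Hom_{H_1}(q^*F,q^*G)
\]
is injective. The first map is injective because $q$ has a section. The kernel of the second is a quotient of $\Hom(i^*q^*F,i^!q^*G)$, where $i$ is the inclusion of $T$. Since $T$ is smooth over $H$, we have $i^!q^*G\simeq i^*q^*G[-2e]$. This group therefore vanishes once $e$ is large.
\end{proof}

\subsection{From the Jacobian to the Hilbert scheme}
For a line bundle $L$ on $\CC$, let $L^{[n]}$ be the tautological bundle of rank $n$ on $\CC^{[n]}$. Put
\[
\xi:=\frac{c_1(\CO(1)^{[n]})-c_1(\CO^{[n]})}{\deg\CO_{C_0}(1)}\in H^2(\CC^{[n]}).
\]
On each fiber this is the class of the divisor $\{Z\ni s\}$, for any nonsingular point $s$. Indeed, $\CO_{C_0}(1)$ is represented by a divisor in the nonsingular locus of $C_0$, and that locus is connected.

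Choose $M$ with $\xi^M=0$. We give
\[
\CA[\xi]/(\xi^M):=\bigoplus_{j=0}^{M-1}\CA[-2j]
\]
the product of a truncated polynomial ring. Its $k$-th perverse truncation is $\bigoplus_j(P_{k-2j}\CA)[-2j]$. So it is multiplicative by Lemma \ref{Amult}. Pullback along $\AJ$ and multiplication by the powers of $\xi$ define a morphism
\begin{equation}\label{Psi}
\Psi:\CA[\xi]/(\xi^M)\to\CK
\end{equation}
that is compatible with products.

For a nonsingular curve, the cohomology ring of the symmetric product is generated by $\xi$ and the cohomology of the Jacobian \cite{Mac}. Thus $\Psi$ is surjective on a general stalk. By Lemma \ref{quotient}, the morphism $\Psi$ has a section and $\CK$ is multiplicative.

\begin{prop}\label{integral}
Let $C\to B$ be a family of integral planar curves with $C^{[n]}$ nonsingular, where $n\geq1$. Then $R\pi_{n*}\BQ$ is multiplicative. For every $b\in B$ we have
\begin{equation}\label{image}
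P_kH^*(C_b^{[n]})=\sum_{j\geq0}\xi^j\cdot\AJ^*P_{k-2j}H^*(\Jb_{C_b}).
\end{equation}
\end{prop}

\begin{proof}
By generic smoothness, $C_b^{[n]}$ is nonsingular for general $b$. Then $C_b$ is nonsingular, because a singular point together with $n-1$ distinct nonsingular points would give a singular point of $C_b^{[n]}$.

A high power of an ample line bundle embeds $C$ in some $\BP^r\times B$ with $H^1(C_b,\CO(1))=0$ for all $b$. So the family is pulled back along a morphism $\varphi:B\to H$, with $H$ as in Section \ref{versal}. The image of $\varphi$ meets the locus of nonsingular curves. By proper base change $\varphi^*\CK=R\pi_{n*}\BQ$, and this complex has full support by Theorem \ref{support}. Lemma \ref{pullback} shows that it is multiplicative. The same lemma shows that $B$ and $H$ induce the same filtration on $H^*(C_b^{[n]})$.

Since \eqref{Psi} has a section, so does $P_k\Psi$. Taking stalks gives \eqref{image}.
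\end{proof}

\section{Reducible and nonreduced curves}\label{S3}

\subsection{Overview}
We now prove Theorem \ref{main}. Throughout this section, $C\to B$ is a family of planar curves and $C^{[n]}$ is nonsingular for a fixed $n\geq1$. We first show that nonreduced curves always occur in large codimension. Reducible curves in small codimension then give an explicit obstruction.

\subsection{Dimension estimates}

\begin{lem}\label{dimension}
The following hold.
\begin{enumerate}
\item[(i)] All fibers of $\pi_n$ have dimension $n$, and $C^{[n]}$ has pure dimension $\dim B+n$.
\item[(ii)] The locus of nonreduced curves has codimension at least $n$ in $B$.
\item[(iii)] The general curve is nonsingular, and $C^{[n]}$ is irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
Analytically locally, $C$ is a hypersurface in $B\times\BC^2$. So $C^{[n]}$ is locally cut out by $n$ equations in a manifold of dimension $\dim B+2n$. On the other hand, the subschemes of length $m$ supported at a given point of a nonsingular surface form a variety of dimension $m-1$ \cite{Br}. Hence the subschemes of $C_b$ with $a$ support points form a locus of dimension at most $a+(n-a)=n$. This proves (i).

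For (ii), let $Z$ be an irreducible component of the locus of nonreduced curves. The relative singular locus of $C$ over $Z$ has an irreducible component $\Sigma$ of dimension $\dim Z+1$ that dominates $Z$. We give $Z$ and $\Sigma$ their reduced structures. Take a general point $b\in Z$, and distinct points $x_1,\dots,x_n\in\Sigma_b$ at which $\Sigma\to Z$ is smooth. Let $f_i$ be a local equation for $C$ in $B\times\BC^2$ near $x_i$.

Near the subscheme $\{x_1,\dots,x_n\}$, the space $C^{[n]}$ is defined by $f_1=\dots=f_n=0$ in $B\times(\BC^2)^n$. It is nonsingular of codimension $n$, so the differentials $df_i$ are linearly independent. Since $x_i$ is a singular point of $C_b$, each $df_i$ lies in $T_b^*B$. Moreover $f_i$ vanishes on $\Sigma$, and $T_{x_i}\Sigma$ surjects onto $T_bZ$. So $df_i$ annihilates $T_bZ$. This gives $\codim Z\geq n$.

By (ii) the general curve is reduced. It is then nonsingular by the first paragraph of the proof of Proposition \ref{integral}. It is also connected, so the general fiber of $\pi_n$ is irreducible. By (i), every component of $C^{[n]}$ dominates $B$. This proves (iii).
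\end{proof}

\subsection{Proof of Theorem \ref{main}}
Condition (i) implies condition (ii) by taking stalks. It implies the last assertion by taking hypercohomology.

Assume (iii). By Proposition \ref{integral}, the complex $K=R\pi_{n*}\BQ$ is multiplicative over $B\setminus B^{\mathrm{ni}}$. Lemma \ref{dimension} allows us to apply Lemma \ref{extension} with $Z=B^{\mathrm{ni}}$. This gives (i).

It remains to show that (ii) fails when $B^{\mathrm{ni}}$ has an irreducible component $Z$ of codimension $c<n$. Let $b\in Z$ be a general point. By Lemma \ref{dimension}(ii) the curve $C_b$ is reduced, so it is reducible.

\medskip
\noindent{\bf Step 1.} We claim that
\begin{equation}\label{vanish}
P_nH^{2n}(C_b^{[n]})=0.
\end{equation}
For $m>c$, the support of $\CH^m(K_j)$ does not contain $Z$ by (P1). So it does not contain $b$. If $j\leq n$, then $2n-j\geq n>c$. The claim now follows from \eqref{graded}.

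\medskip
\noindent{\bf Step 2.} We construct a class of perversity one. Choose nonsingular points of $C_b$ on two different components $\Gamma_1$ and $\Gamma_2$. Extend them to sections $s_1,s_2$ through the smooth locus of $C\to B$, over an analytic neighborhood $U$ of $b$.

The locus $\{Z'\ni s_i\}$ in $\pi_n^{-1}(U)$ is the Cartier divisor defined by the determinant of $\CO^{[n]}\to\CO(s_i)^{[n]}$. Let $\xi_i$ be its class, and put
\[
\gamma:=\xi_1-\xi_2\in H^2(U,K).
\]
By (P1) we have $H^2(U,K)=H^2(U,P_2K)$. So $\gamma$ has an image in $H^0(U,K_2)$.

If $C_t$ is nonsingular, then it is connected, and $s_1(t)$ can be moved to $s_2(t)$. Hence $\gamma$ vanishes on $C_t^{[n]}$. By (P2), the image of $\gamma$ in $H^0(U,K_2)$ is zero. Therefore
\[
\gamma_b\in P_1H^2(C_b^{[n]}).
\]

\medskip
\noindent{\bf Step 3.} We show that $\gamma_b^n\neq0$. Let $\Gamma_1^\circ\subset\Gamma_1$ be the set of points that are nonsingular on $C_b$. Let $W$ be the closure of $\mathrm{Sym}^n\Gamma_1^\circ$ in $C_b^{[n]}$.

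Every subscheme in $W$ is supported on $\Gamma_1$ and so misses $s_2(b)$. Thus $\xi_2|_W=0$. Since $\Gamma_1^\circ$ is connected, $\xi_1|_W$ is represented by the divisor $\{Z'\ni p\}$ for any $p\in\Gamma_1^\circ$. For distinct points $p_1,\dots,p_n$, these $n$ divisors meet transversally in the single point $\{p_1,\dots,p_n\}$. We conclude that
\[
\int_W\gamma_b^n=1.
\]

If the filtration on $H^*(C_b^{[n]})$ were multiplicative, Step 2 would give $\gamma_b^n\in P_nH^{2n}(C_b^{[n]})$. This contradicts \eqref{vanish} and completes the proof. \qed

\section{Macdonald's relations}\label{S4}

\subsection{Overview}
We rewrite Macdonald's relations using only the primitive cohomology of the Jacobian and the classes $\theta$ and $\xi$. In this form they extend to singular curves by full support. We then deduce Corollary \ref{punctual}.

\subsection{Nonsingular curves}
Suppose that $C_0$ is nonsingular, so that $A=\wedge^*H^1(C_0)$. The Lefschetz decomposition reads $A=\bigoplus_{k+c\leq g}V_k\theta^c$. As a polynomial in $\theta$, the element $F_{g-k,c}$ has leading term $(-1)^c\theta^c/c!$. Hence
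\begin{equation}\label{decomp}
A[\xi]=\bigoplus_{k+c\leq g,\ q\geq0}V_k\cdot F_{g-k,c}\cdot\xi^q.
\end{equation}

\begin{lem}\label{smooth}
The map $A[\xi]\to H^*(C_0^{[n]})$ kills the summands of \eqref{decomp} with $k+2c+q>n$. It is an isomorphism on the sum of the remaining summands.
\end{lem}

\begin{proof}
Let $a_1,b_1,\dots,a_g,b_g$ be a symplectic basis of $H^1(C_0)$. Put $\sigma_i=a_ib_i$, so that $\theta=\sum_i\sigma_i$. Macdonald \cite{Mac} proved that the map is surjective, and that
\[
a_1\cdots a_k\cdot\prod_{i\in S}(\xi-\sigma_i)\cdot\xi^q=0\in H^*(C_0^{[n]})
\]
whenever $S\subset\{k+1,\dots,g\}$ and $k+2|S|+q>n$.

We sum this relation over all $S$ of size $c$. Each subset of size $i$ is contained in $\binom{g-k-i}{c-i}$ such sets. We obtain
\[
a_1\cdots a_k\cdot F_{g-k,c}\cdot\xi^q=0.
\]
As the symplectic basis varies, the classes $a_1\cdots a_k$ span $V_k$. This proves the first assertion.

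The remaining summands have total dimension $\sum_{j\leq n}\binom{2g}{j}(n-j+1)$. By \cite{Mac} this equals $\dim H^*(C_0^{[n]})$, and the second assertion follows from surjectivity.
\end{proof}

\subsection{Proof of Theorem \ref{macdonald}}
Given a family containing $C_0$, we may shrink its base so that all curves are integral. Proposition \ref{integral} then shows that the filtration on $H^*(C_0^{[n]})$ is multiplicative and independent of the family. It also gives a homomorphism of bigraded rings
\begin{equation}\label{ringmap}
A[\xi]\to\Gr^PH^*(C_0^{[n]}).
\end{equation}

To compute this map, we realize $C_0$ as a fiber of the versal family $\CC\to H$. The theta classes of the nonsingular fibers are monodromy invariant. By the decomposition theorem, they come from a class $\theta\in H^2(\Jb^{-n})$. Its image in $H^0(H,\CA_2)$ is unique by (P2), and for the same reason it restricts to the theta class in $A_2$.

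Multiplication by $\theta$ and by $\xi$ induces morphisms $\CA_j\to\CA_{j+2}$ and $\CK_j\to\CK_{j+2}$. For each $m$ we have the morphism
\[
\Psi_m:=\sum_j\xi^j\circ\AJ^*:\ \bigoplus_{j\geq0}\CA_{m-2j}\to\CK_m.
\]
By \eqref{graded}, its stalk at $[C_0]$ is the part of \eqref{ringmap} of perversity $m$.

Let $\CV_k$ be the kernel of $\theta^{g-k+1}:\CA_k\to\CA_{2g-k+2}$, taken in the shifted category of perverse sheaves. The polynomials $F_{g-k,c}\,\xi^q$ define a morphism
\begin{equation}\label{sheafdecomp}
\bigoplus_{\substack{k+c\leq g\\ k+2c+2q=m}}\CV_k\to\bigoplus_{j\geq0}\CA_{m-2j}.
\end{equation}
Up to a common shift, all objects here are semisimple perverse sheaves with full support. A morphism between two such objects is zero, or invertible, if and only if it is so at a general point.

By \eqref{decomp}, the morphism \eqref{sheafdecomp} is therefore an isomorphism. By Lemma \ref{smooth}, the morphism $\Psi_m$ kills the summands with $k+2c+q>n$ and is an isomorphism on the sum of the others.

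Finally we take stalks at $[C_0]$. Kernels and images of morphisms of semisimple perverse sheaves are direct summands, so the stalk cohomology of $\CV_k$ is $V_k$. Hence \eqref{ringmap} is surjective with kernel $I_n$. \qed

\subsection{Proof of Corollary \ref{punctual}}
Let $i:C_0^{[n-1]}\hookrightarrow C_0^{[n]}$ be the map that adds the point $s$. Its complement is $U:=(C_0\setminus\{s\})^{[n]}$.

\medskip
\noindent{\bf Step 1.} We show that the restriction $H^*(U)\to H^*(C_x^{[n]})$ is an isomorphism. The normalization identifies $C_0\setminus\{s\}$ homeomorphically with $\BC$, and we place $x$ at the origin. The Hilbert--Chow map
\[
h:U\to\mathrm{Sym}^n\BC
\]
is proper. Over the stratum where the origin has multiplicity $m$, it is a trivial fibration with fiber $C_x^{[m]}$.

The strata are stable under scaling by $\mathbb R_{>0}$, so $Rh_*\BQ$ is a conic complex. Its hypercohomology is then its stalk at the origin \cite[Proposition 3.7.5]{KS}. That stalk is $H^*(C_x^{[n]})$.

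\medskip
\noindent{\bf Step 2.} We compute $H^*(U)$. Near a subscheme containing $s$ with multiplicity $m\geq1$, the space $C_0^{[n]}$ is locally $C_0^{[n-m]}\times\BC^m$. The image of $i$ is cut out by a coordinate on $\BC^m$. So there is a Gysin sequence
\[
\cdots\to H^{*-2}(C_0^{[n-1]})\xrightarrow{i_*}H^*(C_0^{[n]})\to H^*(U)\to\cdots,
\]
and $i_*i^*$ is multiplication by $\xi$.

The map $i$ is compatible with $\AJ$ and $\xi$. By \eqref{image}, $i^*$ is surjective. The image of $i_*$ is therefore the ideal $(\xi)$, and
\begin{equation}\label{rank}
\dim\,\xi\cdot\Gr^PH^*(C_0^{[n]})\ \leq\ \dim\,\xi\cdot H^*(C_0^{[n]})\ \leq\ \dim H^*(C_0^{[n-1]}).
\end{equation}
By Theorem \ref{macdonald}, both outer terms equal the sum of $\dim V_k$ over the triples $(k,c,q)$ with $k+2c+q\leq n-1$. So equality holds throughout \eqref{rank}.

The second equality says that $i_*$ is injective. Hence $H^*(U)=H^*(C_0^{[n]})/(\xi)$. By \eqref{image}, $H^*(\Jb_{C_0})$ surjects onto this ring, and the quotient filtration is the image of its perverse filtration.

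The first equality says that the associated graded of the ideal $(\xi)$ is generated by $\xi$. Consequently
\[
\Gr\,H^*(U)=A[\xi]/(I_n,\xi)=A\Big/\bigoplus_{k+2c>n}V_k\theta^c=A/A_{>n}.
\]
Together with Step 1, this proves the corollary. \qed

\end{document}
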